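\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rk}{\mathfrak{r}_{\mathbb{Z}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\GO}{\mathrm{GO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Syp}{\mathrm{Sp}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\PO}{\mathrm{P}\Omega}
\newcommand{\Lie}[2]{\mathrm{#1}_{#2}}
\newcommand{\tLie}[3]{{}^{#1}\mathrm{#2}_{#3}}

\begin{document}

\title[Simple groups with short Galois orbits]{A simpler classification of the
finite simple groups with short Galois orbits on conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

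\begin{abstract}
Bovdi, Breuer and Mar\'oti listed the finite simple groups in which no Galois
orbit on conjugacy classes has more than four members. We give a shorter proof
of their theorem, which can be checked by hand with a copy of the Atlas. Their
list of the simple groups $G$ for which the central units of $\Z G$ have rank
one follows.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. The central units of the integral group ring $\Z G$
form a finitely generated abelian group, whose torsion-free rank is denoted by
$\rk(G)$. This rank is governed by the Galois action on conjugacy classes, in
which an integer $k$ coprime to $|G|$ sends the class of $g$ to the class of
$g^k$. A classical formula (see \cite{Ferraz}) states that
\begin{equation}\label{rank}
\rk(G)=\sum_{C}\bigl(|C/\langle\sigma\rangle|-1\bigr),
\end{equation}
where $C$ runs over the Galois orbits and $\sigma$ is inversion.

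The alternating groups with $\rk(G)=1$ were found by Aleev, Kargapolov and
Sokolov \cite{AKS}. Bovdi, Breuer and Mar\'oti extended this to all simple
groups.

\begin{theorem}[{\cite[Theorem 1.1]{BBM}}]\label{rank1}
The finite simple groups $G$ with $\rk(G)=1$ are the alternating groups of
degrees $5$, $6$, $10$, $11$, $13$, $16$, $17$, $21$, $25$ together with $C_5$,
$\PSL(2,11)$, $\PSL(3,3)$, $\PSL(3,4)$, $\PSL(4,3)$, $\PSp(6,3)$, $\Syp(8,2)$,
$\Omega(7,3)$, $\PO^+(8,3)$, $\Lie G2(3)$, $\Lie F4(2)$, $\tLie2E6(2)$ and
$\mathrm{Fi}_{22}$.
\end{theorem}

Write $f(G)$ for the largest length of a Galois orbit on the classes of $G$.
The simple groups with $f(G)=1$ are due to Feit and Seitz \cite{FS}, and those
with $f(G)\le2$ were studied by Alavi and Daneshkhah \cite{AD}. The main
theorem of \cite{BBM}, on which Theorem \ref{rank1} rests, corrects and extends
the latter list. Our purpose is to give a simpler proof of it.

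\begin{theorem}[{\cite[Theorem 1.3]{BBM}}]\label{main}
Up to isomorphism, the finite simple groups $G$ with $f(G)\le4$ are exactly the
following.
\begin{enumerate}
\item[(i)] With $f(G)=1$: $C_2$, $\Syp(6,2)$, $\Omega^+(8,2)$.

\item[(ii)] With $f(G)=2$: $C_3$, $A_n$ for $n\ge5$, $\PSL(2,7)$,
$\PSL(2,11)$, $\PSL(3,4)$, $\PSU(3,3)$, $\PSU(3,5)$,
$\PSU(4,2)\cong\PSp(4,3)$, $\PSU(4,3)$, $\PSU(5,2)$, $\PSU(6,2)$, $\PSp(6,3)$,
$\Syp(8,2)$, $\Omega(7,3)$, $\PO^+(8,3)$, $\Lie G2(3)$, $\Lie G2(4)$,
$\Lie F4(2)$, $\tLie2E6(2)$, and all sporadic groups except $\mathrm{Ly}$ and
those in {\rm(iii)}.

\item[(iii)] With $f(G)=3$: $\PSL(2,8)$, $\PSL(2,13)$, $\PSL(2,17)$,
$\PSL(2,19)$, $\PSp(4,5)$, $\Syp(10,2)$, $\tLie2B2(8)$, $\tLie3D4(2)$,
$\mathrm{J}_1$, $\mathrm{J}_3$, $\mathrm{J}_4$, $\mathrm{O'N}$, $\mathrm{Ru}$.

\item[(iv)] With $f(G)=4$: $C_5$, $\PSL(2,29)$, $\PSL(2,31)$, $\PSL(3,3)$,
$\PSL(4,3)$, $\PSU(3,4)$, $\Syp(4,4)$, $\Syp(12,2)$, $\Omega^-(8,2)$,
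$\Omega^-(10,2)$, $\Omega^+(12,2)$, $\tLie2F4(2)'$.
\end{enumerate}
\end{theorem}

The proof in \cite{BBM}, which follows Babai, P\'alfy and Saxl \cite{BPS},
bounds the normalizer of a large cyclic torus. For each of seven families of
classical groups this gives an inequality for Euler's function in two unknowns,
the dimension and the field size. Sixteen groups satisfy these inequalities
without belonging to the list, and they are removed by computer. Altogether
four character tables are newly computed and random elements are searched for
in eight matrix groups.

Our strategy is to use elements that move only a small subspace. A count of
eigenvalues gives a lower bound for $f(G)$ which does not change when the
element is extended by the identity. One element therefore bounds the field
size in all dimensions at once, and for each remaining field a further element
bounds the dimension. For exceptional groups we use the Weyl group, and just two
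cyclotomic polynomials handle the seven families whose algebraic groups have
rank at least $4$. No normalizers of tori, no estimates for the growth of
Euler's function and no new machine calculations are needed. As in \cite{BBM},
we rely on the classification of finite simple groups and on the known
character tables of the sporadic groups and of the small groups in the list.

The principle of exhibiting a semisimple element that is conjugate to few of
its powers is taken from \cite{FS,AD,BBM}; see \cite{Trefethen} for a related
problem on character fields. Characteristic polynomials are used to separate
powers in \cite[Proposition 3.1]{BBM}, for the eight matrix groups just
mentioned, and the control of fusion by the Weyl group is standard. The
simplification lies in the choice of the elements.

Section 2 contains the two bounds. Section 3 gives the value of $f$ for
individual groups, and Section 4 reduces the problem to groups of Lie type.
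Sections 5 and 6 treat the classical and the exceptional groups. Theorem
\ref{rank1} is deduced in Section 7.

\section{Background}

Let $\varphi$ be Euler's function. For $g\in G$ of order $m$ put
\[
A_G(g)=\{\,k\in(\Z/m\Z)^\times : g^k \text{ is conjugate to } g
\text{ in } G\,\}.
\]
The Galois orbit of the class of $g$ consists of the classes that contain
generators of $\langle g\rangle$. Its length is
$f_G(g)=\varphi(m)/|A_G(g)|$.

Eigenvalues are always taken in an algebraic closure.

\begin{lemma}\label{eigen}
Let $S$ be a finite matrix group with center $Z$, and let $g\in S$ have order
$m$ coprime to $|Z|$. If at least one and at most $a$ of the distinct
eigenvalues of $g$ have order $m$, then $f(S/Z)\ge\varphi(m)/a$.
\end{lemma}

\begin{proof}
Each of the $\varphi(m)$ primitive $m$-th roots of unity is an eigenvalue of
some generator of $\langle g\rangle$, and one conjugacy class of generators
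accounts for at most $a$ of them. So the generators meet at least
$\varphi(m)/a$ classes of $S$. These classes stay distinct modulo $Z$: if a
generator $g^k$ is conjugate to $g^lz$ with $z\in Z$, then $z^m=1$, and hence
$z=1$.
\end{proof}

\begin{lemma}\label{weyl}
Let $G$ be a finite subgroup of a simple algebraic group with Weyl group $W$,
and let $g\in G$ be semisimple of order $m$. Then $A_G(g)$ is isomorphic to an
abelian section of $W$. If $m$ is a power of an odd prime, then $|A_G(g)|$ is
the order of an element of $W$.
\end{lemma}

\begin{proof}
Choose a maximal torus containing $g$. Two elements of this torus that are
conjugate in the algebraic group are conjugate under $W$
\cite[Proposition 3.7.1]{CarterBook}. Thus $A_G(g)$ lies in the group of
automorphisms induced on $\langle g\rangle$ by its stabilizer in $W$. For the
last assertion, note that $(\Z/m\Z)^\times$ is then cyclic.
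\end{proof}

We need two lists of small values of $\varphi$, both obtained by multiplying
prime powers:
\begin{align}
\varphi(m)\le 8&\ \Longrightarrow\
m\le10\ \text{ or }\ m\in\{12,14,15,16,18,20,24,30\},\label{phi8}\\
\varphi(m)\le 24,\ m\text{ odd}&\ \Longrightarrow\
m\le27\ \text{ or }\ m\in\{33,35,39,45\}.\label{phi24}
\end{align}
By \eqref{phi24}, an odd $m$ with $\varphi(m)\le16$ is at most $21$, and an
$m$ coprime to $6$ with $\varphi(m)\le12$ is at most $13$.

We also recall the standard cyclic tori of the classical groups (see, for
example, \cite{BG}).
\begin{enumerate}
\item[(T1)] Put $r=q$ for $\GL(j,q)$ and $r=-q$ for $\GU(j,q)$. Whenever
$\lambda^{r^j-1}=1$, the group has a semisimple element with eigenvalues
$\lambda,\lambda^r,\dots,\lambda^{r^{j-1}}$.
\item[(T2)] Let $\delta=\pm1$. Whenever $\lambda^{q^j-\delta}=1$, the groups
$\Syp(2j,q)$ and $\GO^\delta(2j,q)$ have a semisimple element with eigenvalues
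$\lambda^{\pm1},\lambda^{\pm q},\dots,\lambda^{\pm q^{j-1}}$.
\end{enumerate}
An element of odd order in an orthogonal group lies in $\Omega$, a normal
subgroup of $2$-power index.

\section{Individual groups}\label{individual}

The Atlas \cite{Atlas} contains the character tables of the sporadic groups and
of all groups of Lie type in Theorem \ref{main} except $\Syp(10,2)$,
$\Syp(12,2)$ and $\Omega^+(12,2)$. Its rows of class names mark the Galois
orbits. They show that these groups have the values of $f$ stated in the
theorem, and that $\mathrm{Ly}$ has an orbit of five classes of elements of
order $31$. (The same data are extracted from the electronic tables in
\cite[Section 3]{BBM}.)

We treat the three missing groups, and two others, by hand. Let $V$ be a
non-degenerate symplectic or quadratic space of even dimension over $\F_2$,
with full isometry group $I$.

\begin{lemma}\label{similar}
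Let $g\in I$ and let $k$ be coprime to $|I|$. If $g$ and $g^k$ are conjugate
in $\GL(V)$, then they are conjugate in $I$.
\end{lemma}

\begin{proof}
The generalized $1$-eigenspace of $g$ is an orthogonal summand of $V$, so we may
assume that $g$ either has no eigenvalue $1$ or is unipotent. Similar isometries
without eigenvalue $1$ are conjugate in $I$, by Wall
\cite[Sections 2.6 and 3.7]{Wall}.

By the normal form in \cite{GLO} (restated in \cite[Section 5.1.4]{DF}), a
unipotent isometry is an orthogonal sum of blocks of two kinds. A block of the
first kind is a unipotent element of the general linear group stabilizing two
complementary totally singular subspaces. A block of the second kind has either
one Jordan block or two of the same odd size; it lies in a group
$\GO^\pm(2j,2)\le\Syp(2j,2)$ in which its Jordan form determines its class. As
odd powers of a unipotent element have the same Jordan form, every block is
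conjugate to its $k$-th power by an isometry.
\end{proof}

\begin{proposition}\label{two}
We have $f(\Syp(10,2))=3$ and $f(\Syp(12,2))=f(\Omega^+(12,2))=4$, and in these
three groups the elements of order $31$ give a Galois orbit of length $3$.
Moreover, $f(\Omega^+(10,2))>4$ and $f(\Omega^-(12,2))>4$.
\end{proposition}

\begin{proof}
Let $\dim V\in\{10,12\}$ and $g\in I$. The Jordan blocks of $g$ at $\lambda$,
$\lambda^2$ and $\lambda^{-1}$ have the same sizes. If an eigenvalue has order
$m>1$, then its orbit under $B_m=\langle2,-1\rangle\le(\Z/m\Z)^\times$ has
length $|B_m|=2j\le12$, and $m$ divides $2^j\pm1$. For $m=3,5,7,9,11,13,15,21$
we have $B_m=(\Z/m\Z)^\times$. The other possibilities are as follows, and we
call such an orbit \emph{special}.
\[
\begin{array}{c|ccccc}
m&17&31&33&63&65\\ \hline
|B_m|&8&10&10&12&12\\
\varphi(m)/|B_m|&2&3&2&3&4
\end{array}
\]
There is room in $V$ for at most one special orbit, counted with multiplicity.
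So, for $k$ coprime to $|I|$, the element $g^k$ is similar to $g$ unless there
is a special orbit and $k\notin B_m$. By Lemma \ref{similar}, $f_I(g)$ is given
by the last row if there is a special orbit, and is $1$ otherwise. With (T2)
this settles the symplectic groups.

Now let $I$ be orthogonal and let $g$ lie in its subgroup $\Omega$ of index
$2$, so that $f_\Omega(g)\le2f_I(g)$. Suppose that $g$ has no repeated
eigenvalue. Its eigenlines then form hyperbolic pairs. An isometry permuting
these lines lies in $\Omega$ exactly when the permutation is even, because the
Weyl group of type $\Lie Dn$ consists of the signed permutations that are even
on the $2n$ letters. Hence $f_\Omega(g)=2f_I(g)$ if $\lambda\mapsto\lambda^k$
is an odd permutation of the eigenvalues for some $k\in A_I(g)$, and
$f_\Omega(g)=f_I(g)$ otherwise. This gives the lower bounds:
\[
\begin{array}{l|c|c|c|c|c}
\Omega&|g|&f_I(g)&k&\text{permutation}&f_\Omega(g)\\ \hline
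\Omega^+(10,2)&31&3&-1&\text{five transpositions}&6\\
\Omega^-(12,2)&65&4&2&\text{a $12$-cycle}&8\\
\Omega^+(12,2)&17\cdot5&2&52&\text{a $4$-cycle}&4
\end{array}
\]
In the last row $g$ is taken in $\Omega^-(8,2)\times\Omega^-(4,2)$.

Finally, in $\Omega=\Omega^+(12,2)$ an orbit length above $4$ would require a
special orbit with $m\in\{31,63,65\}$. The case $m=65$ does not occur, since
$13\nmid|\Omega|$. If $m=63$, then $2$ and $-1$ act on the eigenvalues as two
$6$-cycles and as six transpositions, so $f_\Omega(g)=3$. If $m=31$, then
$g\in\GO^+(10,2)\times\GO^+(2,2)$, since $31\nmid|\GO^-(10,2)|$. The second
factor is generated by a transvection, which centralizes $g$ and lies outside
$\Omega$. Thus $f_\Omega(g)=f_I(g)=3$.
\end{proof}

\section{Some reductions}

For a prime $p$ we have $f(C_p)=p-1$, which accounts for $C_2$, $C_3$ and $C_5$.

It is well known that $f(A_n)=2$ for $n\ge5$. We recall the argument (compare
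\cite[Section 2]{Vergani}). Since $f(S_n)=1$, we have $f(A_n)\le2$. Let $g$ have
distinct odd cycle lengths with product $h$. Its centralizer in $S_n$ has odd
order, and $g$ is conjugated to $g^k$ by multiplication by $k$ on each cycle.
By the Zolotarev--Frobenius lemma this permutation has as its sign the Jacobi
symbol $\left(\frac kh\right)$. So $f_{A_n}(g)=2$ unless $h$ is a square. Take
the cycle type $(n)$ or $(n-1,1)$ according to the parity of $n$. If $h$ is a
square, then $n\ge9$ and $n\equiv1$ or $2\pmod 8$. In that case use $(n-4,3,1)$
or $(n-3,3)$ instead, for which $h\equiv7$ or $5\pmod 8$.

Every group in Theorem \ref{main} thus has the stated value of $f$. By the
classification of finite simple groups, it remains to show that a simple group
$G$ of Lie type over $\F_q$ with $f(G)\le4$ is in the list. In the next two
sections $G$ denotes such a group.

\section{Classical simple groups}

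Recall that $\PSL(2,4)\cong\PSL(2,5)\cong A_5$, that
$\PSL(2,9)\cong\Syp(4,2)'\cong A_6$, that $\PSL(4,2)\cong A_8$, and that
$\PSL(3,2)\cong\PSL(2,7)$.

\begin{proposition}
If $G=\PSL(2,q)$, then $G$ is listed in Theorem \ref{main}.
\end{proposition}

\begin{proof}
The group has elements of both orders $m=(q\pm1)/(2,q-1)$. Since $|W|=2$, Lemma
\ref{weyl} gives $\varphi(m)\le8$ for both. If $q$ is even, then $q\le8$ by
\eqref{phi8}. If $q$ is odd, the two orders are consecutive integers, so
\eqref{phi8} gives $q\le19$ or $q\in\{29,31\}$.
\end{proof}

\begin{proposition}
If $G=\PSL(n,q)$ or $\PSU(n,q)$ with $n\ge3$, then $G$ is listed in Theorem
\ref{main}.
\end{proposition}

\begin{proof}
Let $S=\SL(n,q)$ and $r=q$, or $S=\SU(n,q)$ and $r=-q$, respectively. The order
of $Z(S)$ divides $r-1$. Suppose that $j\le n$ and that $m$ is a positive
divisor of $(r^j-1)/(r-1)$ coprime to $r-1$. For $\lambda$ of order $m$, the
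element in (T1) has determinant $1$. Extend it by the identity to an element of
$S$. Lemma \ref{eigen} gives
\begin{equation}\label{lin}
\varphi(m)/j\le4.
\end{equation}

First take $j=3$ and $m=(r^2+r+1)/(3,r-1)$. The number $r^2+r+1$ is odd, is
congruent to $3$ modulo $r-1$, is divisible by $3$ only if $r\equiv1\pmod3$, and
is never divisible by $9$. So $m$ is coprime to $6(r-1)$. Now $\varphi(m)\le12$
forces $m\le13$, which leaves the seven values of $r$ below. For each of them
take $j$ as shown and $m=|(r^j-1)/(r-1)|$.
\[
\begin{array}{c|ccccccc}
r&2&3&4&-2&-3&-4&-5\\ \hline
j&5&5&4&7&5&4&5\\
m&31&121&85&43&61&51&521\\
\varphi(m)/j&6&22&16&6&12&8&104
\end{array}
\]
In every column $m$ is coprime to $r-1$ and \eqref{lin} fails, so $n<j$.

The only simple group that remains and is not listed is $\PSU(4,5)$. Here
$|Z(S)|=2$, and $\GU(3,5)\le\SU(4,5)$ contains the element in (T1) with
$\lambda$ of order $63$. Lemma \ref{eigen} gives $f(G)\ge36/4$, a
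contradiction.
\end{proof}

\begin{proposition}
If $G$ is symplectic or orthogonal, then $G$ is listed in Theorem \ref{main}.
\end{proposition}

\begin{proof}
We may write $G=S/Z(S)$, where $S$ is $\Syp(2n,q)$ with $n\ge2$, or
$\Omega(2n+1,q)$ with $n\ge3$ and $q$ odd, or $\Omega^\pm(2n,q)$ with $n\ge4$.
Then $|Z(S)|\le2$. Suppose that $j\le n$, that $m>1$ is an odd divisor of
$q^j-\delta$, and that $S\ne\Omega^{-\delta}(2j,q)$. The natural module has a
non-degenerate subspace of dimension $2j$, of type $\delta$ in the orthogonal
case. On it take the element in (T2) with $\lambda$ of order $m$, and extend by
the identity. Lemma \ref{eigen} gives
\begin{equation}\label{symp}
\varphi(m)/(2j)\le4.
\end{equation}

First take $j=2$ and the odd number $m=(q^2+1)/(2,q-1)$. Then
$\varphi(m)\le16$, so $m\le21$ and $q\le5$. For these four fields \eqref{symp}
fails with the following data.
\[
\begin{array}{c|ccccc}
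q&5&4&3&2&2\\ \hline
j&3&3&4&7&7\\
\delta&-1&1&-1&1&-1\\
m&63&63&41&127&129\\
\varphi(m)/(2j)&6&6&5&9&6
\end{array}
\]
If $q\in\{4,5\}$, it follows that $n=2$. If $q=3$, then $n\le3$ or
$S=\Omega^+(8,3)$. If $q=2$, the last two columns together give $n\le6$. All
these groups are listed except $\Omega^+(10,2)$ and $\Omega^-(12,2)$, which are
excluded by Proposition \ref{two}.
\end{proof}

\section{Exceptional simple groups of Lie type}

We use two facts on Weyl groups from \cite{CarterWeyl}. The elements of
$W(\Lie D4)$, $W(\Lie F4)$ and $W(\Lie E6)$ have order at most $12$. In
$W(\Lie E7)\le W(\Lie E8)$ the only element orders divisible by $7$ are $7$ and
$14$. For the standard subgroups mentioned below see \cite[Chapter 4]{Wilson}.

\begin{proposition}
If $G$ is of exceptional type, then $G$ is listed in Theorem \ref{main}.
\end{proposition}

\begin{proof}
The groups $\Lie G2(2)'\cong\PSU(3,3)$, $\tLie2G2(3)'\cong\PSL(2,8)$ and
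$\tLie2F4(2)'$ are listed, so we set them aside. We apply Lemma \ref{weyl}
throughout.

The group $\tLie2B2(q)$ has an element of odd order $q-1$. Here $W$ is dihedral
of order $8$, so its abelian sections have order at most $4$. Hence
$\varphi(q-1)\le16$ and $q=8$.

The groups $\Lie G2(q)$ and $\tLie2G2(q)$ have elements of odd order
\[
m=q^2+q+1=13,21,31,57,\dots\quad\text{and}\quad
m=q+\sqrt{3q}+1=37,271,\dots,
\]
respectively. Here $W$ is dihedral of order $12$, so $\varphi(m)\le4\cdot6$. By
\eqref{phi24} only $\Lie G2(3)$ and $\Lie G2(4)$ remain.

Let $G$ be of type $\tLie3D4$, $\Lie F4$, $\Lie E6$, $\tLie2E6$ or $\tLie2F4$,
and put $M=q^4-q^2+1$. In the first four cases $G$ contains $\tLie3D4(q)$, which
has a cyclic torus of order $M$. In the last case $G$ has cyclic tori of the
coprime orders $q^2+q+1\pm\sqrt{2q}\,(q+1)$, whose product is $M$. So every
prime power $m>1$ dividing $M$ is the order of a semisimple element, and
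$\varphi(m)\le4\cdot12$. As $M$ is coprime to $6$, the order of $q$ modulo any
prime divisor of $M$ is $12$, and that prime is $1$ modulo $12$. Therefore
$m\in\{13,37\}$, and $M$ divides $13\cdot37=481$. The values of $M$ are
$13,73,241,601,\dots$, so $q=2$. The group $\Lie E6(2)$ is excluded because its
order is divisible by the prime $73$ and $\varphi(73)>48$. The other groups are
listed.

Finally let $G$ be of type $\Lie E7$ or $\Lie E8$, and put
\[
M=\frac{q^7-1}{(q-1)\,(7,q-1)}.
\]
Every prime divisor of $M$ is $1$ modulo $7$, and a Levi subgroup of type
$\Lie A6$ provides a semisimple element of order $M$. Let $g$ be a power of it
of prime power order $m>1$. Since $7$ divides $\varphi(m)=f_G(g)\,|A_G(g)|$ and
$f_G(g)\le4$, it divides $|A_G(g)|$. Hence $|A_G(g)|\le14$ and
$\varphi(m)\le56$. Therefore $m\in\{29,43\}$, and $M$ divides
$29\cdot43=1247$. But $M=127,1093,5461$ for $q=2,3,4$, and $M>5^6/7>1247$ for
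$q\ge5$. So these types do not occur.
\end{proof}

The proof of Theorem \ref{main} is complete.

\section{Proof of Theorem \ref{rank1}}

By \eqref{rank}, a Galois orbit of length at least $5$ contributes at least $2$
to $\rk(G)$. So only the groups in Theorem \ref{main} need to be considered. An
orbit of length $3$ also contributes $2$, since the Galois group acts on it
through a group of order $3$ and so $\sigma$ acts trivially. By Proposition
\ref{two} this excludes $\Syp(10,2)$, $\Syp(12,2)$ and $\Omega^+(12,2)$.

The groups $C_2$, $C_3$ and $C_5$ have $\rk$ equal to $0$, $0$ and $1$. For
alternating groups we quote, as \cite{BBM} does, the result of \cite{AKS} that
$\rk(A_n)=1$ precisely for the nine stated degrees. Every other group in Theorem
\ref{main} is in \cite{Atlas}, and reading off the sum \eqref{rank} from its
table gives the stated list. \qed

\end{document}
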